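\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[subsection]{Construction}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\newcommand{\sO}{\mathcal O}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sG}{\mathcal G}
\newcommand{\sV}{\mathcal V}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
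\newcommand{\PP}{\mathbb P}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\cotimes}{\widehat\otimes^{\mathbb L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title{The exact modulus of the integral Hyodo--Kato comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OK$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$ and perfect residue field. Binda and Saito have stated that, after $m$ Frobenius twists with $m$ large enough, the Hyodo--Kato and log de Rham complexes of a semistable $\OK$-scheme are integrally equivalent. We show that this statement needs to be corrected, and we find its optimal form. For every $m\ge0$ the two complexes are naturally equivalent modulo $\pi^{p^{m+1}}$. Modulo any higher power of $\pi$, there is a projective strictly semistable scheme for which even the lengths of their cohomology groups differ. For log schemes over the log point that are not assumed to lift, the exact modulus is $\pi^{p^{m+1}}/p$.
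\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Hyodo--Kato cohomology and the problem of integrality}
Fix a perfect field $k$ of characteristic $p$, and let $\phi$ be the Frobenius of $W=W(k)$. Let $K$ be a totally ramified extension of $W[1/p]$ of degree $e$, with uniformizer $\pi$. We write $k^0$, $W^0$ and $\OK^\pi$ for the rings $k$, $W$ and $\OK$ with the log structures sending $1\in\N$ to $0$, $0$ and $\pi$ respectively.

A proper semistable $\OK$-scheme $\fX$, with log special fiber $\sX$, has a log de Rham cohomology over $\OK^\pi$ and a log crystalline cohomology over $W^0$. Hyodo and Kato \cite[Theorem 5.1]{HK} identified the two after tensoring with $K$. In the case of good reduction the identification has an integral form. This is classical for $e\le p-1$, and Abhinandan and Youcis \cite[Theorem A]{AY} obtained it after $m$ Frobenius twists whenever $e\le(p-1)p^m$.

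The semistable case was taken up by Binda and Saito \cite{BS}, whose formulation we follow. Call a log scheme over one of our bases \emph{admissible} if it is fine, quasi-compact, quasi-separated, log smooth and of Cartier type. For admissible $\sX/k^0$ and $\fX/\OK^\pi$, put
\[
R\Gamma^{(m)}_{\HK}(\sX)=R\Gamma_\crys(\sX/W^0)\cotimes_{W,\phi^m}\OK,\qquad
R\Gamma^{(m)}_{\dR}(\fX)=R\Gamma\bigl((\fX_k)_{\acute et},L\eta_p^m\,\widehat\omega^*_{\fX/\OK^\pi}\bigr).
\]
Let $J=\{y\in\OK:\ord_p(y)\ge 1/(p-1)\}$, which is a PD ideal. If $e\le(p-1)p^m$, there is a map $F_m\colon k^0\to\OK^\pi/J$ given by $\phi^m$ on $k$ and by $p^m$ on $\N$, and we put
\[
R\Gamma^{(m)}_{\crys}(\sX)=R\Gamma_\crys\bigl((\sX\times_{k^0,F_m}\OK^\pi/J)\,/\,\OK^\pi\bigr).
\]
For $e\le p^m$ one may replace $J$ by $(p)$ without changing this complex. In that range, \cite[Theorem 1.1]{BS} asserts that $R\Gamma^{(m)}_\HK$ is naturally equivalent to $R\Gamma^{(m)}_\crys$, and hence to $R\Gamma^{(m)}_\dR$ of any lifting.

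\subsection*{The main result}
We prove that both assertions fail, for every $K$ and every $m$, and we determine exactly modulo which powers of $\pi$ they hold. For a complex $C$, the notation $C/\pi^n$ always means the derived reduction.

\begin{thm}[Theorems \ref{thm:crys}, \ref{thm:dR} and \ref{thm:sharp}]\label{thm:main}
Let $m\ge0$ and $n\ge1$.
\begin{enumerate}
\item Let $e$ be arbitrary. If $n\le p^{m+1}$, then for admissible $\fX/\OK^\pi$ with special fiber $\sX$ there is an equivalence, natural in $\fX$,
\[
R\Gamma^{(m)}_\HK(\sX)/\pi^n\simeq R\Gamma^{(m)}_\dR(\fX)/\pi^n .
\]
If $n>p^{m+1}$, there are a projective strictly semistable $\fX/\OK$ and an integer $i$ with
\[
\length H^i\bigl(R\Gamma^{(m)}_\HK(\sX)/\pi^n\bigr)-\length H^i\bigl(R\Gamma^{(m)}_\dR(\fX)/\pi^n\bigr)\ \ge\ n-p^{m+1}.
\]
\item Let $e\le(p-1)p^m$. If $n\le p^{m+1}-e$, then for admissible $\sX/k^0$ there is an equivalence of $E_\infty$-algebras over $\OK/\pi^n$, natural in $\sX$,
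\[
R\Gamma^{(m)}_\HK(\sX)/\pi^n\simeq R\Gamma^{(m)}_\crys(\sX)/\pi^n .
\]
If $n>p^{m+1}-e$, there are a projective strictly semistable $\sX/k^0$ and an integer $i$ with
\[
\length H^i\bigl(R\Gamma^{(m)}_\HK(\sX)/\pi^n\bigr)-\length H^i\bigl(R\Gamma^{(m)}_\crys(\sX)/\pi^n\bigr)\ \ge\ n-(p^{m+1}-e).
\]
\end{enumerate}
\end{thm}

The negative statements do not refer to a particular comparison map. They exclude every equivalence, whether or not it is natural, multiplicative or related to the map of Hyodo and Kato. Over an unramified base we obtain the following.

\begin{cor}\label{cor:torsion}
Let $\OK=W$ and $\pi=p$. For a proper strictly semistable $\fX/W$, let $T^i_\HK$ and $T^i_\dR$ be the torsion submodules of $H^i_\crys(\sX/W^0)$ and of the $i$-th log de Rham cohomology of $\fX$.
\begin{enumerate}
\item One always has $T^i_\HK/p^p\cong T^i_\dR/p^p$. In particular, the two cohomology groups are isomorphic if one of the torsion submodules is killed by $p^{p-1}$.
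\item For every $n>p$ there are a projective $\fX$ and an $i$ with $\length(T^i_\HK/p^n)>\length(T^i_\dR/p^n)$.
\item There are a projective $\fX$ and an $i$ with $\length T^i_\HK\ne\length T^i_\dR$.
\end{enumerate}
\end{cor}

The equality of lengths deduced in \cite[\S1]{BS} is therefore valid in general precisely for $n\le p$.

The obstruction can be seen on the Tate curve over $W[[t]]$. Its first de Rham cohomology has a basis $\alpha,\beta$ with $\nabla\alpha=\beta\,d\log t$ and $\nabla\beta=0$, so that $t^p\exp(-p\alpha/\beta)$ is formally horizontal. Truncating the exponential and multiplying by a power of $\beta$ gives a tensor $t^pv$, with $v$ not divisible by $p$, which is horizontal modulo any prescribed $p^a$. It vanishes at $t=0$, but at $t=p$ it is only divisible by $p^p$.

In \S\ref{sec:modular} we realize such tensors as torsion de Rham classes on a Kuga--Sato variety. This produces two morphisms which induce the same map in Hyodo--Kato cohomology and different maps in de Rham cohomology. In \S\ref{sec:geom} we show how to convert any such pair of morphisms into a single projective scheme whose two cohomologies have different lengths. The congruences themselves are proved in \S\ref{sec:cong}.

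\subsection*{Questions and related works}
We use no result of \cite{BS}; Remark \ref{rmk:gap} indicates the step of that paper which appears to us to be responsible for the discrepancy. \v Cesnavi\v cius and Koshikawa \cite[Question 7.13]{CK} asked whether the normalized lengths of crystalline and de Rham torsion can differ. Examples with good reduction, necessarily over a ramified base, are discussed in \cite{AY}. Corollary \ref{cor:torsion} shows that with semistable reduction no ramification is needed.

The congruence in Theorem \ref{thm:main}(1) is a short deduction from the log prismatic theory of Koshikawa and Yao \cite{KY}, and what is new there is its optimality. The role of the extra Frobenius twist goes back to \cite[\S1.1]{BMS}, and the Breuil--Kisin description of twisted de Rham cohomology to \cite{AY}. The congruence in (2) comes from an action of $\mu_p$, in the spirit of Drinfeld's refinement of the Deligne--Illusie theorem (see \cite[\S4.7]{BL}). The schemes of \S\ref{sec:geom} are coverings of Bloch--Gieseker type \cite{BG}, used as in the Godeaux--Serre construction \cite{Se,ABM}. The use of Steinberg modules in \S\ref{sec:modular} is modelled on \cite{Ha}.

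Our examples have very large dimension, and we do not answer the following.

\begin{question}
What is the smallest degree $i$ in which $T^i_\HK$ and $T^i_\dR$ can fail to be isomorphic?
\end{question}

\section{Specializations of log crystalline complexes}

\subsection{Two settings}\label{ss:settings}
Let $\fS=W[[t]]$, with $\phi(t)=t^p$, and let $D$ be the $p$-completed PD polynomial ring over $W$ in $t$. Both carry the log structure $1\mapsto t$. A log scheme over $(A,1\mapsto t)$ is \emph{strictly semistable} if, Zariski locally, it is strict and smooth over $\Spec A[y_1,\dots,y_r]/(y_1\cdots y_r-t)$ with its usual chart. Such log schemes are admissible.

We treat the two parts of Theorem \ref{thm:main} in parallel, by defining complexes $C_x(Z)$ over $\OK$ in two settings.
\begin{itemize}
\item[(A)] For $Z$ projective and admissible over $\fS$, and $x\in\pi\OK$, put
\[C_x(Z)=R\Gamma(Z,\omega^*_{Z/\fS})\otimes^{\mathbb L}_{\fS,\,t\mapsto x}\OK.\]
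\item[(B)] For $Z$ admissible over $k^0$, and $x\in J$, put
\[C_x(Z)=R\Gamma_\crys(Z/D)\cotimes_{D,\,t\mapsto x}\OK.\]
\end{itemize}
For admissible log schemes, log crystalline cohomology commutes with derived base change of log PD bases, and it is computed by the de Rham complex of any log smooth lifting \cite[(6.10), (6.4)]{Kato}. In both settings $C_x(Z)$ is derived $p$-complete, and
\begin{equation}\label{eq:modpi}
C_x(Z)/\pi\simeq R\Gamma(Z_k,\omega^*_{Z_k/k^0}),
\end{equation}
where $Z_k$ is the closed fiber. For $\sX'=\sX\otimes_{k,\phi^m}k$, base change gives
\begin{equation}\label{eq:transB}
R\Gamma^{(m)}_\HK(\sX)\simeq C_0(\sX'),\qquad R\Gamma^{(m)}_\crys(\sX)\simeq C_{\pi^{p^m}}(\sX').
\end{equation}
For the second equivalence one uses the map $D\to\OK^\pi$ which sends $t$ to $\pi^{p^m}$ and is multiplication by $p^m$ on $\N$.

\subsection{The d\'ecalage functor}
Let $E\in\fS$ be the Eisenstein polynomial of $\pi$. We recall \cite[Theorem 2, (1)--(4) and (6)]{KY} for the pre-log prisms $(A,(\delta),\N)$ with $(A,\delta)=(\fS,E)$, $(\fS,p)$ or $(W^0,p)$. In these cases $\phi$ is finite free. The $p$-completion of an admissible $\sY$ over $A/\delta$ has a log prismatic complex of \'etale sheaves $\Delta_{\sY/A}$. Its cohomology commutes with completed base change of prisms, and there are natural isomorphisms
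\begin{equation}\label{eq:KY}
\mathcal H^i(\Delta_{\sY/A}/\delta)\cong\widehat\omega^i_{\sY},\qquad
(\phi^*\Delta_{\sY/A})/\delta\simeq\widehat\omega^*_{\sY},\qquad
\phi^*\Delta_{\sY/A}\simeq L\eta_\delta\Delta_{\sY/A},
\end{equation}
with differentials relative to $A/\delta$. If $\delta=p$, then $\phi^*\Delta_{\sY/A}$ is the log crystalline complex of $\sY$ over $A$.

\begin{lem}\label{lem:decalage}
Let $\delta\in\{E,p\}$, let $\sY$ be admissible over $\fS/\delta$, and put $\Delta_j=\phi^{j*}\Delta_{\sY/\fS}$. Then $L\eta_p^m(\Delta_1/E)\simeq\Delta_{m+1}/E$, naturally in $\sY$.
\end{lem}

\begin{proof}
Let $j\ge1$ and $\delta_j=\phi^j(\delta)$. By \eqref{eq:KY} and flat base change, $\Delta_{j+1}\simeq L\eta_{\delta_j}\Delta_j$, and the cohomology sheaves of $\Delta_j/\delta_j$ are flat over $\fS/\delta_j$. The image of $\delta_j$ in $\OK=\fS/E$ is a unit multiple of $p$; for $\delta=E$ this holds because the constant term dominates. Hence $(\delta_j,E)$ is a regular sequence, and these sheaves have no $E$-torsion. Under these two conditions $L\eta_{\delta_j}$ commutes with reduction modulo $E$ \cite[Lemma 5.16]{Bh}. Thus $\Delta_{j+1}/E\simeq L\eta_p(\Delta_j/E)$, and we iterate.
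\end{proof}

Let $Z$ be as in (A). Put $\fX=Z\otimes_{\fS,t\mapsto\pi}\OK$, $\sX=Z_k$ and $Z'=Z\otimes_{W,\phi^m}W$. For $\delta=p$ and $\sY=Z/p$ we have $\Delta_1\simeq\widehat\omega^*_{Z/\fS}$. Base change and Lemma \ref{lem:decalage} therefore give, for all $e$ and $m$,
\begin{equation}\label{eq:transA}
R\Gamma^{(m)}_\HK(\sX)\simeq C_0(Z'),\qquad R\Gamma^{(m)}_\dR(\fX)\simeq C_{\pi^{p^m}}(Z').
\end{equation}

\section{The Hyodo--Kato congruences}\label{sec:cong}

\begin{const}\label{const:mup}
Let $T=W[t]/t^p$, with log structure $1\mapsto t$. It is the quotient of $D$ by the closed PD ideal generated by the $t^j/j!$ with $j\ge p$. The group scheme $\mu_p=\Spec W[z]/(z^p-1)$ acts on the log scheme $\Spec T$ by multiplying $t$ by $z$, both as a function and as a section of the log structure. Let $T^\bullet$ be the cosimplicial log ring of this action, so that
\[T^i=T[z_1,\dots,z_i]/(z_1^p-1,\dots,z_i^p-1).\]

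These rings are $p$-torsion free, and $(p,t,z_1-1,\dots,z_i-1)$ is a PD ideal. For the last generators, note that $z\mapsto\zeta_p$ identifies the ideal $(z-1)$ of $W[z]/(z^p-1)$ with the PD ideal $(\zeta_p-1)$ of $W[\zeta_p]$. Hence $T^\bullet$ is a cosimplicial $p$-adic log PD thickening of $k^0$.

Let $\sX/k^0$ be admissible. By base change, $R\Gamma_\crys(\sX/T^\bullet)$ is a descent datum, that is, a $\mu_p$-equivariant structure on $M=R\Gamma_\crys(\sX/T)$. Thus $M$ is $\Z/p$-graded, with $t$ of weight $1$. Its part of weight zero is the $E_\infty$-algebra over $W$ given by $M^0=\operatorname{Tot}R\Gamma_\crys(\sX/T^\bullet)$.
\end{const}

\begin{prop}\label{prop:T}
For admissible $\sX/k^0$, there is a natural equivalence of $E_\infty$-algebras
\[R\Gamma_\crys(\sX/W^0)\otimes_WT\simeq R\Gamma_\crys(\sX/T).\]
\end{prop}

\begin{proof}
We claim that $M/t=R\Gamma_\crys(\sX/W^0)$ is concentrated in weight zero; here $M/t$ stands for $M\otimes^{\mathbb L}_TW$. By $p$-completeness this may be checked modulo $p$. The construction is \'etale local on $\sX$, so it gives a multiplicative grading of $\omega^*_{\sX/k^0}$ in the derived category of sheaves. It suffices to show that the cohomology sheaves have weight zero.

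By the Cartier isomorphism \cite[(4.12)]{Kato}, they are locally generated as a ring by the classes $f^p$ and $d\log g$, where $f$ is a function and $g$ is a section of the log structure. Each of these is pulled back from $\sY$, the affine line or the log affine line over $k$, where $k$ has the trivial log structure. The pullback $R\Gamma_\crys(\sY/W)\to R\Gamma_\crys(\sX/T^\bullet)$ is a map out of a constant cosimplicial object, so it lands in weight zero. This proves the claim.

The $t$-adic filtration of $M$ has graded pieces $t^j(M/t)$, of weight $j$, for $0\le j<p$. Hence $M^0\to M/t$ is an equivalence. The map $M^0\otimes_WT\to M$ is then an equivalence too, as one sees on graded pieces.
\end{proof}

\begin{thm}\label{thm:crys}
Assume $e\le(p-1)p^m$. On admissible log schemes over $k^0$, the functors $R\Gamma^{(m)}_\HK$ and $R\Gamma^{(m)}_\crys$ are naturally equivalent as $E_\infty$-algebras modulo $\pi^{p^{m+1}-e}$.
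\end{thm}

\begin{proof}
Let $x=\pi^{p^m}\in J$, and let $s(j)$ be the sum of the digits of $j$ in base $p$. For $j\ge p$,
\[
\ord_p(x^j/j!)=j\Bigl(\ord_p(x)-\frac1{p-1}\Bigr)+\frac{s(j)}{p-1}\ \ge\ \ord_p(x^p/p).
\]
So the map $D\to\OK/(x^p/p)$ sending $t$ to $x$ factors through $T$. We conclude by Proposition \ref{prop:T} and \eqref{eq:transB}.
\end{proof}

\begin{thm}\label{thm:dR}
For admissible $\fX/\OK^\pi$ with special fiber $\sX$, and any $m\ge0$, the complexes $R\Gamma^{(m)}_\HK(\sX)$ and $R\Gamma^{(m)}_\dR(\fX)$ are naturally equivalent modulo $\pi^{p^{m+1}}$.
\end{thm}

\begin{proof}
Let $\mathfrak M=R\Gamma(\sX_{\acute et},\Delta_{\fX/\fS})$. By \eqref{eq:KY} and Lemma \ref{lem:decalage}, $R\Gamma^{(m)}_\dR(\fX)$ is the base change of $\mathfrak M$ along the map $\fS\to\OK$ which is $\phi^{m+1}$ on $W$ and sends $t$ to $\pi^{p^{m+1}}$. By base change to $(W^0,(p))$ and the crystalline comparison, $R\Gamma^{(m)}_\HK(\sX)$ is the base change of $\mathfrak M$ along the map which is $\phi^{m+1}$ on $W$ and sends $t$ to $0$. These two ring maps agree modulo $\pi^{p^{m+1}}$.
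\end{proof}

\section{From morphisms to torsion}\label{sec:geom}

We work in either setting of \S\ref{ss:settings}. A \emph{variety} will be a projective strictly semistable log scheme of pure relative dimension over $\fS$, in setting (A), or over $k^0$, in setting (B). A smooth scheme over a variety is given the inverse image log structure. Fix $n\ge1$ and put
\[
R=\OK/\pi^n,\qquad H^i_x(Z)=H^i(C_x(Z)/\pi^n).
\]
Fix also $a\ge1$ with $p^aR=0$.

The complexes $C_x(Z)$ of varieties are perfect, and they have products and first Chern classes. By \eqref{eq:modpi}, a map between them is an equivalence if it is one on the log de Rham cohomology of the closed fibers, where the Hodge filtration is available. This gives the K\"unneth and projective bundle formulas.

We freely replace $k$ by a finite extension $k'$. This is harmless: a variety over the extended base is also a variety over the original one, and all lengths are then multiplied by $[k':k]$. (So for $k$ not algebraically closed, our examples need not be geometrically connected.)

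\begin{prop}\label{prop:cone}
Let $B$ be a variety of relative dimension $d\ge1$. Let $L$ be a very ample line bundle on $B$ such that
\begin{equation}\label{eq:vanish}
H^j(B_k,\omega^i_{B_k}\otimes L^{-l})=0\qquad\text{for all } i,\ \ j<d,\ \ l>0 .
\end{equation}
Let $\nu\ge1$, $P=B\times\PP^d$ and $\Lambda=L\boxtimes\sO(-\nu)$. Then there is a variety $Z$, smooth if $B$ is, and for every $x$ a map
\[
\Cone\bigl(c_1(\Lambda)\colon C_x(P)[-2]\to C_x(P)\bigr)\longrightarrow C_x(Z)
\]
which is an isomorphism on cohomology in degrees $\le d-2$, both integrally and modulo $\pi^n$.
\end{prop}

\begin{proof}
Let $U\to P$ be the $\mathbb G_m$-torsor of isomorphisms $L\simeq\sO(\nu)$. On $U$, the sections of $L$ and the forms of degree $\nu$ are sections of one line bundle. Together they embed $U$ in a projective space, as an open subset of the join of $B$ and the Veronese variety. Choose sections $s_0,\dots,s_d$ of $L$ and forms $F_0,\dots,F_d$ of degree $\nu$ whose reductions are general, and put
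\[Z=\{s_0=F_0,\dots,s_d=F_d\}\subset U.\]
Neither the $s_j$ nor the $F_j$ have a common zero, so $Z=B\times_{s,\PP^d,F}\PP^d$ is finite and flat over $B$. By Bertini's theorem, $Z$ meets every intersection of components of $U_k$ transversally. Hence $Z$ is a variety, and it is smooth if $B$ is.

Let $\overline U\to P$ be the $\PP^1$-bundle compactifying $U$, with additional log structure along the two boundary sections. Then $\omega^1_{\overline U}$ is the pullback of the Atiyah extension $0\to\omega^1_P\to\sA\to\sO_P\to0$ of $\Lambda$. The derived direct image of $\omega^*_{\overline U}$ on $P$ is $\wedge^*\sA$, an extension of $\omega^*_P[-1]$ by $\omega^*_P$ whose boundary map is $\pm c_1(\Lambda)$. It follows that
\[C_x(\overline U)\simeq\Cone(c_1(\Lambda)).\]
Indeed, $\Lambda$ is pulled back from $\sO(1,-\nu)$ on $\PP^d_W\times\PP^d_W$. The de Rham computation there gives, by extension of scalars to $C_x(P)$, a map from the cone to $C_x(\overline U)$. The same computation on $P_k$ shows that it is an equivalence modulo $\pi$.

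It remains to study the restriction $C_x(\overline U)\to C_x(Z)$. It suffices to show that its cone modulo $\pi$ lies in degrees $\ge d-1$, so from now on all schemes are replaced by their closed fibers. Say that a vector bundle $\sF$ on $P$ is \emph{good} if
\begin{itemize}
\item the cone of $R\Gamma(P,\sF)\to R\Gamma(Z,\sF)$ lies in degrees $\ge d-1$, and
\item $R\Gamma(Z,\sF\otimes L^{-l})$ lies in degrees $\ge d$ for all $l>0$.
\end{itemize}
Good bundles are stable under extensions and under kernels of surjections.

We claim that $\omega^i_B\boxtimes\sO(-b)$ is good for $b\ge0$. The homogeneous coordinate ring of $\PP^d$ is a free graded module over $k[F_0,\dots,F_d]$. So $F_*\sO(-b)$ is a sum of line bundles of negative degree, apart from one summand $\sO$ when $b=0$. The direct image of $\sO(-b)$ along $Z\to B$ is therefore a sum of negative powers of $L$, with the same exception. The claim follows from \eqref{eq:vanish} and the K\"unneth formula on $P$. The exterior powers of the Euler sequence now show that $\omega^i_B\boxtimes\Omega^{i'}_{\PP^d}$ is good. Hence so is $\wedge^i\sA$.

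The conormal sequence $0\to(L^{-1})^{\oplus(d+1)}\to\sA|_Z\to\omega^1_Z\to0$ gives a Koszul resolution of $\omega^i_Z$. Its term in degree $0$ is $\wedge^i\sA|_Z$, and its term in degree $-l$, for $1\le l\le i$, is a sum of copies of $\wedge^{i-l}\sA|_Z\otimes L^{-l}$. Therefore the cone of
\[R\Gamma(\overline U,\omega^i_{\overline U})=R\Gamma(P,\wedge^i\sA)\longrightarrow R\Gamma(Z,\omega^i_Z)\]
lies in degrees $\ge d-1-i$. The Hodge filtration gives the assertion.
\end{proof}

\begin{prop}\label{prop:twomaps}
Let $X$ be a variety such that every $C_x(X)$ has free cohomology, let $Y$ be a smooth projective $W$-scheme of pure dimension, and let $f,g\colon X\to Y$ be morphisms of $W$-schemes. Assume that $f^*=g^*$ as maps $H^*_\dR(Y_R)\to H^*_0(X)$. Then for every $w\ge0$ there is a variety $Z$ such that, for all $x$,
\[
\length H^{w+1}_0(Z)-\length H^{w+1}_x(Z)\ \ge\ \length\im\bigl(f^*-g^*\colon H^w_\dR(Y_R)\to H^w_x(X)\bigr).
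\]
\end{prop}

\begin{proof}
Multiply $Y$ by a large projective space, and complete $f$ and $g$ by two constant maps which are distinct modulo $p$. We may thus assume that $c=\dim(Y/W)\ge w+3$, and that $(f,g)$ maps $X$ to the complement $Q$ of the diagonal in $Y\times Y$. Let $\Gamma_1,\Gamma_2\colon X\to X\times Y$ be the graphs of $f$ and $g$, and let $B$ be the blow-up of $X\times Y$ along them. It is smooth over $X$, hence a variety. Let $\Theta_1,\Theta_2$ be the exceptional divisors, and put $\xi_j=c_1(\sO(\Theta_j))$.

We have $H^*_x(X\times Y)=H^*_x(X)\otimes_RH^*_\dR(Y_R)$ and
\begin{equation}\label{eq:blowup}
H^i_x(B)=H^i_x(X\times Y)\oplus\bigoplus_{j=1,2}\ \bigoplus_{l=1}^{c-1}\xi_j^l\,H^{i-2l}_x(X).
\end{equation}
To check \eqref{eq:blowup}, reduce the corresponding map of complexes modulo $\pi$, pass to Hodge cohomology, and filter the differentials by those of $X_k$. One is left with a map of perfect complexes on $X_k$. On geometric fibers it is the usual decomposition of the Hodge cohomology of the blow-up of two points \cite[IV.1]{Gros}. The ranks of $H^*_x(X)$ do not depend on $x$, by \eqref{eq:modpi}. Hence neither do the lengths of $H^i_x(X\times Y)$ and $H^i_x(B)$.

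The scheme $B$ is pulled back from the blow-up $\mathcal B$ of $Q\times Y$ along its two tautological sections, and $\mathcal B$ is smooth over $W$. In $H^*_\dR(\mathcal B_R)$, the projection formula shows that $\xi_j$ kills every class whose restriction to $\Theta_j$ vanishes. Pulling back, we get
\[\xi_1\xi_2=0,\qquad \xi_1\cdot(y-f^*y)=0,\qquad \xi_2\cdot(y-g^*y)=0\qquad(y\in H^*_\dR(Y_R)).\]
So multiplication by $\xi=\xi_1+\xi_2$ sends $u\in H^*_x(X\times Y)$ to $\xi_1\Gamma_1^*u+\xi_2\Gamma_2^*u$, and it raises $l$ by one on the other summands of \eqref{eq:blowup}. For $i<2c-2$, its kernel on $H^i_x(B)$ is therefore the kernel of
\[(\Gamma_1^*,\Gamma_2^*)\colon H^i_x(X\times Y)\to H^i_x(X)^{\oplus2}.\]
The image of this map contains the diagonal, and the quotient by the diagonal is $I^i_x=\im(\Gamma_1^*-\Gamma_2^*)\subset H^i_x(X)$. By hypothesis $I^i_0=0$. Thus
\begin{equation}\label{eq:kernels}
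\length\ker(\xi\mid H^i_0(B))-\length\ker(\xi\mid H^i_x(B))=\length I^i_x\qquad(i\le w).
\end{equation}

Let $\nu=p^a$, and choose a line bundle $A$ such that $L_0=\sO(\Theta_1+\Theta_2)\otimes A^{\nu}$ is ample. Since $B_k$ is Cohen--Macaulay, Serre duality and Serre vanishing show that $L=L_0^{1+\nu s}$ is very ample and satisfies \eqref{eq:vanish} for $s\gg0$. Let $Z$ be given by Proposition \ref{prop:cone}. As $\nu R=0$, the class $c_1(\Lambda)$ acts as $\xi$ on $H^i_x(P)=\bigoplus_{j=0}^dH^{i-2j}_x(B)$. The long exact sequence of the cone gives
\begin{multline*}
\length H^{w+1}_x(Z)=\length H^{w+1}_x(P)-\length H^{w-1}_x(P)\\
+\length\ker(\xi\mid H^{w-1}_x(P))+\length\ker(\xi\mid H^{w}_x(P)).
\end{multline*}
By \eqref{eq:kernels}, the difference in the statement equals $\sum_{i\le w}\length I^i_x$. Finally, $I^w_x$ contains the image of $f^*-g^*$.
\end{proof}

\section{Torsion classes on Kuga--Sato varieties}\label{sec:modular}

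We keep $n$, $R$ and $a$, and write $W_a=W/p^a$. An element of a finite free module over a local ring is \emph{primitive} if it is part of a basis.

\subsection{Two elliptic families}\label{ss:families}
Choose $N\in\{3,4\}$ prime to $p$. Enlarging $k$, assume that $W$ contains a primitive $N$-th root of unity $\zeta$. Let $S\simeq\PP^1_W$ be a component of the compactified modular curve of full level $N$, and let $\sE\to S$ be the universal generalized elliptic curve. We use the following standard facts; see \cite[VII]{DR} and \cite[Appendix 1]{Katz1}.

The scheme $\sE$ is smooth and projective over $W$, and its fibers over the cusps are $N$-gons. Its relative log de Rham cohomology sheaves are $\sO_S$, a rank two bundle $\sH$, and $\wedge^2\sH$. The last one is trivial as a bundle with connection. The Hodge subbundle of $\sH$ is ample.

Fix a cusp $o$. The completion of $S$ along $o$ has coordinate ring $\fS=W[[t]]$, and over it $\sE$ is the Tate curve $\mathbb G_m/t^{N\Z}$ with $N$ sides. Let $z$ be the coordinate of $\mathbb G_m$. Then $\sH\otimes\fS$ has a basis formed by $\alpha=[d\log z]$ and by a generator $\beta$ of the first cohomology of the dual graph with coefficients in $W$. As $N$ is a unit, $\beta$ can be normalized so that
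\begin{equation}\label{eq:tate}
\nabla_t\alpha=\beta,\qquad\nabla_t\beta=0,\qquad\text{where }\nabla_t=\nabla(t\,d/dt).
\end{equation}
The substitution $(t,z)\mapsto(\zeta t,z)$ defines an automorphism $\gamma$ of the Tate curve, covering $t\mapsto\zeta t$. It preserves each side of the polygon and fixes $\alpha$ and $\beta$.

A second family will be needed in setting (B). Enlarging $k$, let $\sE'$ be the pullback of $\sE$ by an automorphism of $S$, chosen so that the singular fibers of $\sE$ and $\sE'$ lie over disjoint closed subsets and the closed fiber of $\sE'$ at $o$ is ordinary. Let $\sH'$ be its first de Rham cohomology. Suppose that $k$ is algebraically closed. By \cite[\S\S2--4]{Katz2}, $\sH'\otimes\fS$ has a basis $\alpha',\beta'$ with
\begin{equation}\label{eq:ST}
\nabla_t\alpha'=\Bigl(\sum_{j\ge1}u_jt^j\Bigr)\beta',\qquad\nabla_t\beta'=0,\qquad\sum_{j\ge1}u_jt^j=\frac tq\frac{dq}{dt},
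\end{equation}
where $q\in\fS^\times$ is the Serre--Tate parameter. Since $\sE'$ is a universal deformation of its closed fiber, $u_1$ is a unit. Since $d\log q$ is fixed by the Cartier operator modulo $p$, we have $u_p\equiv u_1^p\pmod p$. So $u_p$ is a unit.

Let $\Sigma\subset S$ be the divisor over which $\sE$ or $\sE'$ is singular. The schemes $S$, $\sE$ and $\sE'$ receive the log structures defined by $\Sigma$.

\begin{const}\label{const:KS}
Let $w=w_1+w_2$. Let $\sE_1,\dots,\sE_w$ be $w_1$ copies of $\sE$ followed by $w_2$ copies of $\sE'$, and let $\Pi$ be their fiber product over $S$. We resolve $\Pi$ as in \cite[Lemma 1.9]{Saito}. Number the sides of each polygon, and consider the ideals of the unions of its first $c$ sides, for $1\le c\le N$. Let $Y\to\Pi$ be the blow-up of the product of all sums of two such ideals, pulled back from two factors.

Consider a point at which exactly $r$ factors are at a node $y_iz_i=t$, where $t$ is a local equation of $\Sigma$ and $y_i$ defines the side with the smaller number. The only non-principal ideals that we blow up are the $(y_i,y_j)$. So $Y$ is covered by charts on which, after reordering, $y_1\mid y_2\mid\cdots\mid y_r$. Such a chart is smooth over the affine space with coordinates
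\[y_1,\ y_2/y_1,\ \dots,\ y_r/y_{r-1},\ z_r,\]
whose product is $t$. Thus $Y$ is smooth and projective over $W$, and $h\colon Y\to S$ is strictly semistable.

The map $Y\to\Pi$ is a toric modification. It is log \'etale, and the derived direct image of $\sO_Y$ is $\sO_\Pi$ \cite[Theorem 11.3]{KatoToric}. Hence $Y$ and $\Pi$ have the same log de Rham cohomology, absolute or relative, and this persists modulo $p^a$ and modulo the ideal of $\Sigma$. By the K\"unneth formula the sheaves $R^jh_*\omega^*_{Y/S}$ are locally free, and $\sH^{\otimes w_1}\otimes\sH'^{\otimes w_2}$ is a horizontal direct summand of $R^wh_*\omega^*_{Y/S}$.
\end{const}

\begin{lem}\label{lem:lift}
Let $s$ be a horizontal section of $\sV=(\sH^{\otimes w_1}\otimes\sH'^{\otimes w_2})/p^a$ over $S$. Assume that $s$ vanishes on $\Sigma\smallsetminus o$, and that $s(o)\in\beta^{\otimes w_1}\otimes(\sH'_o/p^a)^{\otimes w_2}$. Then $s$ is the image of a class in the de Rham cohomology $H^w_\dR(Y_{W_a}/W_a)$, taken without log poles.
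\end{lem}

\begin{proof}
We work modulo $p^a$. Let $\omega^*_Y$ be the log de Rham complex over $W_a$. It sits in an exact sequence
\begin{equation}\label{eq:GM}
0\to h^*\omega^1_S\otimes\omega^{*-1}_{Y/S}\to\omega^*_Y\to\omega^*_{Y/S}\to0,
\end{equation}
whose boundary map is the Gauss--Manin connection. Let $\epsilon_i$ be the endomorphism of $\Pi$ which replaces the $i$-th coordinate by zero. The idempotent $\epsilon=\prod_i(1-\epsilon_i^*)$ acts on the derived direct image of \eqref{eq:GM}. It kills every K\"unneth component which has a factor of degree zero. So $\epsilon R^jh_*\omega^*_{Y/S}$ vanishes for $j<w$ and equals $\sV$ for $j=w$. Consequently $\epsilon H^w(Y,\omega^*_Y)$ is the module of horizontal sections of $\sV$. Let $\kappa$ be the class corresponding to $s$.

Let $\mathcal I$ be the ideal of $\Sigma$. We have subcomplexes $\mathcal I\omega^*_Y\subset\Omega^*_Y\subset\omega^*_Y$. Write $\overline\Omega{}^*_Y\subset\overline\omega{}^*_Y$ for the quotients by $\mathcal I\omega^*_Y$, and use the same notation on $\sE_i$ and $S$. Since $\omega^*_Y/\Omega^*_Y=\overline\omega{}^*_Y/\overline\Omega{}^*_Y$, it suffices to show that the image $\overline\kappa$ of $\kappa$ comes from $H^w(Y,\overline\Omega{}^*_Y)$.

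By \eqref{eq:GM} modulo $\mathcal I$, the module $\epsilon H^w(Y,\overline\omega{}^*_Y)$ injects into $\sV|_\Sigma$. So $\overline\kappa$ vanishes over $\Sigma\smallsetminus o$, and over $o$ it is determined by $s(o)$. Over $o$, the class $\beta$ comes from $H^1(\sE,\overline\Omega{}^*_{\sE})$, because it comes from the constant sheaf $W_a$ on the polygon. Every element of $\sH'_o/p^a$ comes from $H^1(\sE',\overline\Omega{}^*_{\sE'})$, because over $o$ this complex is the de Rham complex of the smooth fiber. Thus $s(o)$ is the image of a sum of products
\[\operatorname{pr}_1^*b_1\cdots\operatorname{pr}_w^*b_w\in H^w(Y,\overline\Omega{}^*_Y),\qquad b_i\in H^1(\sE_i,\overline\Omega{}^*_{\sE_i}).\]
Each $b_i$ vanishes on the zero section, since $\overline\Omega{}^*_S=\sO_\Sigma$. So the image of this sum in $H^w(Y,\overline\omega{}^*_Y)$ is fixed by $\epsilon$, and it must equal $\overline\kappa$.
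\end{proof}

\subsection{Globalizing horizontal sections}\label{ss:steinberg}
Let $\sG$ be a rank two bundle with connection on a $W$-scheme, and let $\rho+1$ be a power of $p$. In the standard bases, the map from the symmetric tensors in $\sG^{\otimes\rho}$ to $\Sym^\rho\sG$ is diagonal, with entries $\binom\rho i\equiv(-1)^i\pmod p$. Hence the Steinberg module $\Sym^\rho\sG$ is canonically a horizontal direct summand of $\sG^{\otimes\rho}$. We regard it as such.

\begin{lem}\label{lem:approx}
Let $\sV$ be a vector bundle on $S_{W_a}$ with a connection having log poles along $\Sigma$, and let $\widehat s\in\sV\otimes W_a[[t]]$ be horizontal. Let $\sG$ be $\sH$ or $\sH'$. Then there are an integer $w'$, a primitive horizontal element $\varrho\in\sG^{\otimes w'}\otimes W_a[[t]]$, and a global horizontal section $s$ of $\sV\otimes\sG^{\otimes w'}$, such that $s$ vanishes on $\Sigma\smallsetminus o$ and
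\[s\equiv\widehat s\otimes\varrho\pmod{t^n}.\]
If $\sG=\sH$, we can take $\varrho$ to have constant coordinates in the basis given by $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
We first approximate $\widehat s$ by an algebraic section. Let $y$ be a coordinate of $S\simeq\PP^1_W$ vanishing along $o$. Let $A$ and $A_0$ be the local rings at the origin of $W_a[y]$ and $W_a[y^{p^a}]$. Then $\nabla(y\,d/dy)$ is an $A_0$-linear endomorphism of the finite $A_0$-module $\sV\otimes A$, so its kernel commutes with completion. Hence there is a horizontal section $s_1$ of $\sV$, defined near $o$, with $s_1\equiv\widehat s\pmod{t^n}$.

Next we construct horizontal sections with which to clear the poles of $s_1$. Let $\lambda\subset\sG$ be the Hodge subbundle, and let $\theta\in\sG\otimes\sG$ be the alternating tensor given by a horizontal generator of $\wedge^2\sG$. Put $\mathcal M=\lambda^{\otimes2(p-1)}$ and $\rho=p^{a+1}-1$. Multiplication by $\theta^{p^a-1}$ in the algebra $\Sym\sG\otimes\Sym\sG$ defines a linear map
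\[
\iota\colon\mathcal M^{\otimes p^a}=(\lambda\otimes\lambda)^{\otimes(p-1)p^a}\longrightarrow\Sym^\rho\sG\otimes\Sym^\rho\sG\subset\sG^{\otimes2\rho}.
\]
It is nonzero on every fiber, because polynomial rings over a field are domains. By the Leibniz rule, $\iota^{\otimes l}(\sigma^{p^a})$ is horizontal modulo $p^a$ for every local section $\sigma$ of $\mathcal M^{\otimes l}$.

Let $\eta$ generate $\lambda\otimes\fS$, with $\eta=\alpha$ if $\sG=\sH$, and put $\sigma_0=\eta^{2(p-1)l}$. As $\mathcal M$ is ample, for $l\gg0$ there is a global section $\sigma$ of $\mathcal M^{\otimes l}/p^a$ which is congruent to $\sigma_0$ modulo $t^n$, and which vanishes to a prescribed high order at the poles of $s_1$ and on $\Sigma\smallsetminus o$. We take
\[s=s_1\otimes\iota^{\otimes l}(\sigma^{p^a}),\qquad\varrho=\iota^{\otimes l}(\sigma_0^{p^a}).\]
If $\sG=\sH$, then $\theta$ is a constant multiple of $\alpha\otimes\beta-\beta\otimes\alpha$, which gives the last assertion.
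\end{proof}

\subsection{The formal sections}
Let $r=p^a-1$. For a positive integer $j$ divisible by $p$, put
\[
v_j=\sum_{i=0}^r\frac{(-j)^i}{i!}\,\alpha^i\beta^{r-i},\qquad v'_j=\frac{\beta^r-v_j}{j}.
\]
Since $\ord_p(i!)\le i-1$ for $i\ge1$, both lie in $\Sym^r\sH\otimes\fS\subset\sH^{\otimes r}\otimes\fS$. In particular $v_j\equiv\beta^r\pmod p$, so $v_j$ is primitive. By \eqref{eq:tate}, the derivatives telescope:
\[
\nabla_t(t^jv_j)=j\,t^j\,\frac{(-j)^r}{r!}\alpha^r,\qquad
\nabla_t(t^jv'_j)=t^j\beta^r-t^j\,\frac{(-j)^r}{r!}\alpha^r.
\]
Moreover $\ord_p(r!)=r/(p-1)-a$, so $p^a$ divides $j^r/r!$. For $j$ prime to $p$, put $v_j=0$ and $v'_j=\beta^r/j$. Then for every $j\ge1$ we have $\beta^r-jv'_j=v_j$, and
\begin{equation}\label{eq:formal}
\nabla_t(t^jv_j)\equiv0,\qquad\nabla_t(t^jv'_j)\equiv t^j\beta^r\pmod{p^a}.
\end{equation}

\begin{prop}\label{prop:example}
Let $x\ne0$ be as in \S\ref{ss:settings}. Put $\varepsilon=x^p$ in setting \textup{(A)} and $\varepsilon=x^p/p$ in setting \textup{(B)}. There are $X,Y,f,g$ satisfying the hypotheses of Proposition \ref{prop:twomaps}, and an integer $w$, such that
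\[
\length\im\bigl(f^*-g^*\colon H^w_\dR(Y_R)\to H^w_x(X)\bigr)\ \ge\ \length(\varepsilon R).
\]
\end{prop}

\begin{proof}
Note that $1-\zeta^p$ is a unit.

\emph{Setting} (A). Take $Y$ as in Construction \ref{const:KS} with $w_2=0$; the integer $w=w_1$ is specified below. Let $X=Y\times_S\Spec\fS$, and let $f\colon X\to Y$ be the projection. The diagonal action of $\gamma$ preserves the ideals that were blown up, so it lifts to $X$. Put $g=f\circ\gamma$.

The $\fS$-module $H^*(X,\omega^*_{X/\fS})$ is free, with a basis of products of pullbacks of $\alpha$ and $\beta$, and $\gamma$ fixes this basis. A class $\kappa\in H^*_\dR(Y_R)$ has coordinates $s(t)$ in this basis, with entries in $R[[t]]$. In $H^*_x(X)$ we then have
\begin{equation}\label{eq:evaluate}
f^*\kappa=s(x),\qquad g^*\kappa=s(\zeta x).
\end{equation}
The same formulas with $0$ in place of $x$ show that $f^*=g^*$ in $H^*_0(X)$.

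Apply Lemma \ref{lem:approx} with $\sV=\sH^{\otimes r}/p^a$, $\sG=\sH$ and $\widehat s=t^pv_p$, which is horizontal by \eqref{eq:formal}. Put $w=r+w'$. The resulting section vanishes on all of $\Sigma$, so it comes from a class $\kappa$ by Lemma \ref{lem:lift}. Since $x^n=0$ in $R$, we get
\[
f^*\kappa-g^*\kappa=(1-\zeta^p)\,x^p\,v_p\otimes\varrho .
\]
This is $\varepsilon$ times a primitive element of $H^w_x(X)$.

\emph{Setting} (B). Take $Y$ with $w_1=r$; the integer $w_2$ is specified below. Let $X$ be the closed fiber of $Y$ at $o$, and let $f$ be the inclusion. Then $X=X_{1,k}\times(\sE'_{o,k})^{w_2}$, where $X_1/\fS$ is built as in setting (A) from $r$ copies of $\sE$. Put $g=f\circ(\gamma\times\mathrm{id})$. By the K\"unneth formula, every $C_x(X)$ has free cohomology. The remaining assertions can be checked after extending $k$, so we assume that $k$ is algebraically closed.

By \eqref{eq:ST}, a horizontal basis of $\sH'\otimes D$ is given by $\beta'$ and
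\[\alpha''=\alpha'-\Bigl(\sum_{j\ge1}u_j\frac{t^j}j\Bigr)\beta'.\]
The morphism $f$ lifts to $X_{1,D}\times(\sE'_D)^{w_2}$. The morphism $g$ lifts to the analogous product in which $\sE'_D$ is replaced by its pullback along $t\mapsto\zeta t$. The crystalline isomorphism between the cohomologies of these two liftings of $\sE'_{o,k}$ is horizontal and is the identity at $t=0$. It therefore matches the basis $\alpha'',\beta'$ with its pullback. So \eqref{eq:evaluate} remains valid, provided that coordinates are taken in the basis built from $\alpha,\beta,\alpha'',\beta'$. In particular $f^*=g^*$ in $H^*_0(X)$.

Now let $\sV=(\sH^{\otimes r}\otimes\sH')/p^a$, and put
\[
\widehat s=\beta^r\otimes\alpha'-\sum_{j\ge1}u_jt^j\,v'_j\otimes\beta'\ \in\ \sV\otimes W_a[[t]].
\]
It is horizontal by \eqref{eq:ST} and \eqref{eq:formal}. Over $D/p^a$ it can be rewritten as
\[
\widehat s=\beta^r\otimes\alpha''+\sum_{p\mid j}u_j\frac{t^j}j\,v_j\otimes\beta'.
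\]
Apply Lemma \ref{lem:approx} with $\sG=\sH'$, and put $w_2=1+w'$. The resulting section has value $\beta^{\otimes r}\otimes\alpha'\otimes\varrho$ at $o$, so it comes from a class $\kappa$ by Lemma \ref{lem:lift}. The element $\varrho$ is killed by $\nabla(d/dt)$, since $t$ is a nonzerodivisor in $W_a[[t]]$. As the kernel of $d/dt$ on $D/p^a$ is $W_a$, it has constant coordinates in the basis given by $\alpha''$ and $\beta'$. Therefore
\[
f^*\kappa-g^*\kappa=\sum_{p\mid j}u_j(1-\zeta^j)\frac{x^j}j\,v_j\otimes\beta'\otimes\varrho .
\]
For $j>p$ divisible by $p$, we have
\[(j-p)\ord_p(x)\ge\frac{j-p}{p-1}>\ord_p(j)-1,\]
so $x^j/j\in\pi\varepsilon\OK$. As $u_p$ is a unit, the sum is again $\varepsilon$ times a primitive element.
\end{proof}

\section{Optimality and torsion}

\begin{thm}\label{thm:sharp}
The existence statements in both parts of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
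Take $x=\pi^{p^m}$. Propositions \ref{prop:example} and \ref{prop:twomaps} give a variety $Z$ and an integer $i$ with
\[\length H^i_0(Z)-\length H^i_x(Z)\ge\length(\varepsilon R).\]
In setting (A) the right-hand side is $n-p^{m+1}$. We take for $\fX$ the fiber at $t=\pi$ of $Z\otimes_{W,\phi^{-m}}W$, and apply \eqref{eq:transA}. In setting (B), which is available when $e\le(p-1)p^m$, it is $n-p^{m+1}+e$. We take $\sX=Z\otimes_{k,\phi^{-m}}k$, and apply \eqref{eq:transB}.
\end{proof}

Together with Theorems \ref{thm:crys} and \ref{thm:dR}, this proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
Take $m=0$. The complexes $C_\HK=R\Gamma^{(0)}_\HK(\sX)$ and $C_\dR=R\Gamma^{(0)}_\dR(\fX)$ are perfect over $W$, so each is the sum of its shifted cohomology groups. They have the same Betti numbers $b_i$ by \cite[Theorem 5.1]{HK}. For either of them,
\[
H^i(C/p^n)\cong(W/p^n)^{b_i}\oplus T^i/p^n\oplus T^{i+1}/p^n .
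\]
Part (1) follows from Theorem \ref{thm:dR} by descending induction on $i$, cancelling direct summands. Part (2) follows from Theorem \ref{thm:sharp}.

For (3), take $\fX$ as in Theorem \ref{thm:main}(1) for some $n>p$. Suppose that its two torsion modules have the same length in every degree, since otherwise we are done. Put
\[\delta_{i,n}=\length H^i(C_\HK/p^n)-\length H^i(C_\dR/p^n).\]
Among all pairs $(i,n)$ with $\delta_{i,n}\ne0$, choose one with $i$ minimal. Apply Proposition \ref{prop:cone} in setting (A) with $B=\PP^4$, $\nu=p^n$ and $L=\sO(\nu)$; condition \eqref{eq:vanish} is Bott's vanishing. Specializing at $t=p$, we obtain a smooth projective $W$-scheme $V$. Its cohomology is torsion free in degrees $\le1$, and its torsion in degree $2$ is $(W/p^n)^{\oplus s}$ for some $s\ge1$.

Now apply the K\"unneth formula to $\fX\times V$ in degree $i+2$. A free summand of $R\Gamma_\dR(V)$ contributes torsion of the same length to both theories. A summand $W/p^{n'}[-j]$ contributes $\delta_{i+2-j,n'}$ to the difference, which vanishes for $j>2$ by minimality. The two torsion lengths therefore differ by $s\,\delta_{i,n}\ne0$.
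\end{proof}

\begin{rmk}\label{rmk:gap}
Proposition \ref{prop:example} alone contradicts the naturality asserted in \cite[Theorem 1.1]{BS}. As far as we can see, the difficulty lies in the comparison of the saturated de Rham--Witt functor with crystalline cohomology, \cite[Theorem 3.7]{BS}. Its proof needs the Frobenius base change isomorphism of \cite[Lemma 3.5]{BS} to be functorial in the polynomial pre-log algebra.

Consider the base $(W,1\mapsto p)$, and the endomorphism of the log affine line over $k^0$ which multiplies the coordinate $y$ by the generator of the base monoid. It lifts to $y\mapsto py$, whereas its Frobenius twist lifts to $y\mapsto p^py$. So that isomorphism is not functorial at the level of complexes. To make it functorial up to coherent homotopy, one would have to compare cohomology over the log structures $1\mapsto p$ and $1\mapsto p^p$, which is a case of the statement being proved.
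\end{rmk}

\end{document}
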